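\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Az}{\mathbb{A}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\reg}{^\times}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Semigroup C*-algebras and arithmetic equivalence]{A short proof that semigroup C*-algebras determine number fields up to arithmetic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Li's theorem that the C*-algebra of the $ax+b$-semigroup over a ring of integers determines the number field up to arithmetic equivalence. The K-theory computations of the original proof are replaced by one explicit Kasparov cycle, and the Baum--Connes conjecture is not used. No assumption on roots of unity is needed.
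\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

A left cancellative semigroup $P$ acts on $\ell^2(P)$ by the isometries $V_g \varepsilon_x = \varepsilon_{gx}$, and these generate the reduced semigroup C*-algebra $C^*_r(P)$. Cuntz, Deninger and Laca \cite{CDL} studied this algebra for the $ax+b$-semigroup $R \rtimes R\reg$, where $R$ is the ring of integers in a number field and $R\reg = R \setminus \{0\}$. Li \cite{Li1} asked how much of the field can be recovered from it, and showed that one can recover the Dedekind zeta function if the number of roots of unity is known. The purpose of this paper is to give a simpler proof.

Let $K$ and $L$ be number fields with rings of integers $R$ and $S$. They are called arithmetically equivalent if $\zeta_K = \zeta_L$ (see \cite{Per}). We prove the following two statements.

\begin{theorem}
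\label{main}
If $C^*_r(R \rtimes R\reg) \cong C^*_r(S \rtimes S\reg)$, then $K$ and $L$ are arithmetically equivalent.
\end{theorem}

\begin{theorem}
\label{mainGal}
For $K$ and $L$ Galois over $\Qz$, the algebras $C^*_r(R \rtimes R\reg)$ and $C^*_r(S \rtimes S\reg)$ are isomorphic exactly when the fields $K$ and $L$ are.
\end{theorem}

Theorem~\ref{main} is \cite[Theorem~1.1]{Li1} without the hypothesis that $K$ and $L$ have equally many roots of unity, and Theorem~\ref{mainGal} contains \cite[Theorems~1.2--1.4]{Li1}. Neither statement is new. The hypothesis was removed in \cite{Li2} for isomorphisms preserving the canonical commutative subalgebras. Bruce and Li \cite{BL} removed it in general, by showing that K-theoretic invariants also determine the number of roots of unity.

The invariant we use is Li's. The minimal non-zero primitive ideals $I_\mfp$ of $A = C^*_r(R \rtimes R\reg)$ are indexed by the prime ideals $\mfp$ of $R$, and one considers the order $o(\mfp)$ of $[1]$ in $K_0(A/I_\mfp)$. The difficulty is to bound $o(\mfp)$ from below. In \cite{Li1}, this is done by finding an independent family of projections generating $I_\mfp$, computing $K_*(I_\mfp)$ and $K_*(A)$ with the formula of Cuntz, Echterhoff and Li \cite{CEL1,CEL2}, describing the map between them by restriction homomorphisms, and applying an integrality theorem for traces. The formula and the integrality theorem both rest on known cases of the Baum--Connes conjecture.

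Our proof needs none of these steps, for two reasons. First, a lower bound only requires a homomorphism \emph{out of} $K_0(A)$ which detects the unit and is under control on $K_0(I_\mfp)$. We obtain one directly from Clifford multiplication by the vector of valuations of an ideal. Secondly, the exact value of $o(\mfp)$ is not needed. By Chebotarev's theorem, it is enough to know it up to a factor from a finite set. So finite generation can replace integrality, and the roots of unity never have to be counted.

The following ideas come from earlier work. Besides the invariant, we take from \cite{Li1} the use of traces, the summation over the powers of an ideal class, and the final appeal to \cite{SP}. The target algebra of our cycle occurs in \cite{CEL1,CEL2}, as the source of a KK-element going in the opposite direction. The cycle is modelled on those of Julg and Valette for trees \cite{JV} and of Pimsner for Toeplitz algebras \cite{Pim}, and on Kasparov's dual Dirac element \cite{Kas}.

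Section~\ref{pre} states the results that we quote. The cycle is constructed in Section~\ref{cycle}. In Section~\ref{inv}, we estimate $o(\mfp)$ and deduce both theorems.

\section{Preliminaries}
\label{pre}

\subsection{The semigroup C*-algebra and its primitive ideals}

Write $P = R \rtimes R\reg$, $G = K \rtimes K\reg$ and $A = C^*_r(P)$. As $G$ is amenable, its full and reduced crossed products agree. We denote the canonical unitaries in their multiplier algebras by $u_g$. Let $\cP$ be the set of non-zero prime ideals of $R$. For $\mfp \in \cP$, let $v_\mfp$ be the valuation, $N(\mfp) = \#(R/\mfp)$ the norm, and $h_\mfp$ the order of $[\mfp]$ in the class group $Cl_K$.

Let $\Az_f$ be the ring of finite adeles of $K$, and $\Rbar$ the closure of $R$ in it. Let $\Omega$ be the set of cosets $b + a\Rbar$ with $a, b \in \Az_f$, topologized as a quotient of $\Az_f \times \Az_f$. It is a locally compact Hausdorff space, on which $G$ acts by affine maps. The formula $v_\mfp(b + a\Rbar) = v_\mfp(a)$ defines a continuous function $v_\mfp \colon \Omega \to \Zz \cup \{\infty\}$. The cosets contained in $\Rbar$ form a compact open subset of $\Omega$, whose characteristic function we call $e$.

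\begin{theorem}[{\cite[\S~4 and Propositions~5.1, 5.2]{CDL}}]
The assignment $V_g \mapsto u_g e$, $g \in P$, identifies $A$ with the full corner $e(C_0(\Omega) \rtimes G)e$.
\end{theorem}

For $Y \subseteq \cP$, put
\[
  \Omega_Y = \{\omega \in \Omega : v_\mfp(\omega) = \infty \text{ for all } \mfp \in Y\}, \qquad
  I_Y = e\big(C_0(\Omega \setminus \Omega_Y) \rtimes G\big)e .
\]

\begin{theorem}[{\cite[Theorem~3.6]{EL}}]
\label{prim}
The map $Y \mapsto I_Y$ is an order isomorphism from the power set of $\cP$ onto the set of primitive ideals of $A$.
\end{theorem}

In \cite{EL}, the ideal $I_Y$ is described as the compression of the kernel of a representation induced from a point with orbit closure $\Omega_Y$. This kernel is $C_0(\Omega \setminus \Omega_Y) \rtimes G$ by \cite[\S~2]{EL}. Since $I_\emptyset = 0$, the minimal non-zero primitive ideals of $A$ are the ideals $I_\mfp = I_{\{\mfp\}}$. We also write $\Omega_\mfp = \Omega_{\{\mfp\}}$.

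\subsection{Kasparov cycles}

We need only the basic facts from \cite[\S\S~17--18]{Bla}. Let $C$ and $B$ be separable C*-algebras. A cycle $(\cE,\pi,F)$ consists of a countably generated, $\Zz/2$-graded Hilbert $B$-module $\cE$, a possibly degenerate representation $\pi$ of $C$ by even operators, and an odd self-adjoint operator $F$, such that $[F,\pi(x)]$ and $(1-F^2)\pi(x)$ are compact for all $x \in C$. A cycle induces a homomorphism $K_0(C) \to K_0(B)$, naturally in $C$ and $B$. This homomorphism is additive in the cycle, and changes sign when the grading is reversed. It is unchanged if $F$ is replaced by an odd self-adjoint $F'$ such that $(F'-F)\pi(x)$ is compact for all $x$. If $C$ is unital and $F$ commutes with $\pi(1)$, it sends $[1]$ to the index of $F$ on $\pi(1)\cE$.

\subsection{Arithmetic equivalence}

For a prime number $q$, let $g_K(q)$ be the number of primes of $K$ above $q$.

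\begin{theorem}[{\cite[Main Theorem]{SP}}]
\label{SP}
If $g_K(q) = g_L(q)$ for all but finitely many $q$, then $K$ and $L$ are arithmetically equivalent.
\end{theorem}

\section{An explicit Kasparov cycle}
\label{cycle}

Let $Z$ be the countable discrete set of all cosets $z = b + \mfa$, where $b \in K$ and $\mfa$ is a non-zero fractional ideal. We write $\mfa_z = \mfa$ and $v_\mfp(z) = v_\mfp(\mfa)$. The group $G$ acts on $Z$, and we evaluate functions on $\Omega$ at points of $Z$ through the equivariant map $b + \mfa \mapsto b + \mfa\Rbar$. In particular, $e(z) = 1$ if and only if $z \subseteq R$. Put
\[
  B = c_0(Z) \rtimes G,
\]
and let $\delta \in c_0(Z) \subseteq B$ be the characteristic function of the single point $R \in Z$.

For a finite set $J \subseteq \cP$ and $z = b + \mfa$, put $z^J = b + \mfa \prod_{\mfp \in J} \mfp^{-1}$. The map $z \mapsto z^J$ is well defined and $G$-equivariant. The map $z \mapsto z^\mfp = z^{\{\mfp\}}$ is onto and $N(\mfp)$-to-one, so it induces a non-degenerate homomorphism
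\[
  \theta_\mfp \colon B \to B, \qquad f u_g \mapsto \tilde f u_g, \quad \text{where } \tilde f(z) = f(z^\mfp).
\]
Let $i_\mfp \colon I_\mfp \to A$ be the inclusion. The goal of this section is the following result.

\begin{proposition}
\label{key}
There is a homomorphism $\alpha \colon K_0(A) \to K_0(B)$ such that
\begin{enumerate}
\item[(a)] $\alpha[1] = [\delta]$;
\item[(b)] for every $\mfp \in \cP$, the image of $\alpha \circ (i_\mfp)_*$ lies in the image of $\mathrm{id} - (\theta_\mfp)_*$.
\end{enumerate}
\end{proposition}

Let $\Lambda$ be the Hilbert space exterior algebra of $\ell^2(\cP)$. It has an orthonormal basis $\xi_J$ indexed by the finite subsets $J \subseteq \cP$, and is graded by the parity of $\# J$. For a real vector $y \in \ell^2(\cP)$, let $\gamma(y)$ be the sum of the operator $\eta \mapsto y \wedge \eta$ and its adjoint. Then $\gamma(y)$ is odd, self-adjoint and linear in $y$, and $\gamma(y)^2 = \|y\|^2$.

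Our module is $\cE = \Lambda \otimes B$. Its algebra of compact operators is $\cK(\Lambda) \otimes B = c_0(Z,\cK(\Lambda)) \rtimes G$. So the $u_g$ act on $\cE$, and so does every bounded function $T \colon Z \to \cL(\Lambda)$, with $(u_g^* T u_g)(z) = T(gz)$. Such a function is a compact operator if it belongs to $c_0(Z,\cK(\Lambda))$. The covariant pair
\[
  \pi(f)(z)\, \xi_J = f(z^J)\, \xi_J \quad (f \in C_0(\Omega)), \qquad \pi(u_g) = u_g
\]
defines a representation $\pi$ of $C_0(\Omega) \rtimes G$ on $\cE$, and hence one of $A$. Put $Q = \pi(e)$. Then $Q(z) = 0$ unless $z \subseteq R$. For $z \subseteq R$, the operator $Q(z)$ projects onto the finite-dimensional exterior algebra on the primes dividing $\mfa_z$.

For a function $w$ from $Z$ to the real vectors in $\ell^2(\cP)$, define
\[
  F_w(z) = \gamma\big(w(z)/\|w(z)\|\big), \qquad \text{with } F_w(z) = 0 \text{ if } w(z) = 0 .
\]
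Our operator is
\[
  F = F_v, \qquad \text{where } v(z) = \big(N(\mfp)\, v_\mfp(z)\big)_{\mfp \in \cP}.
\]
The weights $N(\mfp)$ ensure that every bounded subset of $\ell^2(\cP)$ contains $v(z)$ for only finitely many $z \subseteq R$. Indeed, only finitely many ideals $\mfa_z$ can occur, and each has finitely many cosets in $R$.

\begin{lemma}
\label{compact}
If $w - v$ is bounded on $X \subseteq Z$, then $(F_w - F)\, Q\, 1_X$ is compact.
\end{lemma}

\begin{proof}
This function has values of finite rank, and vanishes unless $z \in X$ and $z \subseteq R$. For such $z \neq R$, the triangle inequality gives
\[
  \|F_w(z) - F(z)\| \leq 2\, \|w(z) - v(z)\| / \|v(z)\| .
\]
The numerator is bounded, and the denominator tends to infinity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
For $z \subseteq R$, the vector $v(z)$ is supported on the primes dividing $\mfa_z$. Hence $F$ commutes with $Q$. For $g \in P$, it follows that
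\[
  [F,\pi(V_g)] = F u_g Q - u_g Q F = u_g (F_w - F) Q, \qquad \text{where } w(z) = v(gz).
\]
Since $w - v$ is constant, this commutator is compact by Lemma~\ref{compact}. As $F$ is self-adjoint and the $V_g$ generate $A$, the commutator $[F,\pi(x)]$ is compact for all $x \in A$.

The only $z \subseteq R$ with $v(z) = 0$ is $z = R$. So $(1-F^2)Q$ is the compact projection onto the even submodule $\xi_\emptyset \otimes \delta B$. The operator $F$ vanishes on this submodule, and is unitary on its complement in $Q\cE$. Thus $(\cE,\pi|_A,F)$ is a cycle, and the induced homomorphism $\alpha$ satisfies (a).

To prove (b), fix $\mfp$. Let $v'(z)$ be $v(z)$ with its $\mfp$-coordinate replaced by $0$, and put $F' = F_{v'}$. We claim that $(F'-F)\pi(x)$ is compact for all $x \in I_\mfp$. Every such $x$ is a limit of linear combinations of elements $e f u_g$ with $f \in C_c(\Omega \setminus \Omega_\mfp)$. The function $v_\mfp$ is finite and continuous on the compact support of $f$, hence bounded there. Since $v_\mfp(z) - v_\mfp(z^J) \in \{0,1\}$ for all $J$, it is also bounded on $X = \{z \in Z : \pi(f)(z) \neq 0\}$. So $v' - v$ is bounded on $X$, and
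\[
  (F'-F)\pi(e f u_g) = (F'-F)\, Q\, 1_X\, \pi(f) u_g
\]
is compact by Lemma~\ref{compact}. This proves the claim. Therefore $\alpha \circ (i_\mfp)_*$ is induced by the cycle $(\cE,\pi|_{I_\mfp},F')$.

Write $\Lambda = \Lambda' \oplus (\Lambda' \wedge \xi_{\{\mfp\}})$, where $\Lambda'$ is the closed span of the $\xi_J$ with $\mfp \notin J$. Both $\pi$ and $F'$ respect this decomposition, so our cycle is a direct sum of two cycles. Let $(\Lambda' \otimes B, \pi_0, F_0)$ be the first, and let $\beta \colon K_0(I_\mfp) \to K_0(B)$ be the homomorphism it induces.

Transport the second cycle to $\Lambda' \otimes B$ by the unitary $\eta \wedge \xi_{\{\mfp\}} \mapsto \eta$. This unitary reverses the grading, and intertwines $\gamma(y)$ with itself whenever $y_\mfp = 0$. We have $z^{J \cup \{\mfp\}} = (z^\mfp)^J$ for $\mfp \notin J$, and $v'(z) = v'(z^\mfp)$. Hence $\pi(f)$ becomes the function $z \mapsto \pi_0(f)(z^\mfp)$, the operator $F'$ becomes $z \mapsto F_0(z^\mfp)$, and $u_g$ remains $u_g$. In other words, the second cycle is the image of the first under $\theta_\mfp$, with the opposite grading. We conclude that
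\[
  \alpha \circ (i_\mfp)_* = \beta - (\theta_\mfp)_* \circ \beta . \qedhere
\]
\end{proof}

\section{K-theoretic invariants}
\label{inv}

We now apply traces to Proposition~\ref{key}. The orbits of $G$ in $Z$ are the sets $Z_\mfk = \{z : [\mfa_z] = \mfk\}$, $\mfk \in Cl_K$. Let $\Phi \colon B \to c_0(Z)$ be the canonical conditional expectation. The formula
\[
  x \mapsto \sum_{z \in Z_\mfk} \Phi(x)(z) \qquad (x \geq 0)
\]
defines a densely defined, lower semicontinuous trace on $B$. It induces a homomorphism $\tau_\mfk \colon K_0(B) \to \Rz$. We write $\tau_1$ for the one belonging to the trivial class. Then $\tau_1[\delta] = 1$, and $\tau_\mfk[\delta] = 0$ for $\mfk \neq 1$. Since $\Phi$ commutes with $\theta_\mfp$, and $z \mapsto z^\mfp$ maps $Z_\mfk$ onto $Z_{\mfk[\mfp]^{-1}}$ with fibres of size $N(\mfp)$, we have
\begin{equation}
\label{scale}
  \tau_\mfk \circ (\theta_\mfp)_* = N(\mfp)\, \tau_{\mfk[\mfp]^{-1}} .
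\end{equation}

\begin{lemma}
\label{fg}
There is an integer $c_K \geq 1$ with $\tau_1(K_0(B)) \cap \Qz \subseteq c_K^{-1}\Zz$.
\end{lemma}

\begin{proof}
It suffices to show that $\tau_1(K_0(B))$ is finitely generated. The stabilizer of $R \in Z$ is $U = R \rtimes R^*$, where $R^*$ is the unit group. So $\delta B \delta = C^*(U)$ is a full corner of the direct summand $c_0(Z_1) \rtimes G$ of $B$. Our trace vanishes on the other summands, and restricts to the canonical trace $\tau^U$ on this corner. Hence $\tau_1(K_0(B)) = \tau^U_*(K_0(C^*(U)))$.

By Dirichlet's unit theorem, $U$ has a subgroup $H \cong \Zz^d \rtimes \Zz^s$ of finite index $m$. The algebra $C^*(H)$ is obtained from $\mathbb{C}$ by finitely many crossed products by $\Zz$, so its K-groups are finitely generated by the Pimsner--Voiculescu sequence \cite{PV}. A choice of coset representatives gives an embedding $C^*(U) \to M_m(C^*(H))$ under which $\mathrm{Tr} \otimes \tau^H$ restricts to $m \tau^U$. Thus $\tau^U_*(K_0(C^*(U)))$ is a subgroup of the finitely generated group $m^{-1} \tau^H_*(K_0(C^*(H)))$.
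\end{proof}

Put $n(\mfp) = N(\mfp)^{h_\mfp}$, and recall that $o(\mfp)$ is the order of $[1]$ in $K_0(A/I_\mfp)$.

\begin{proposition}
\label{order}
For every $\mfp \in \cP$, the order $o(\mfp)$ is finite, and $(n(\mfp)-1)/o(\mfp)$ is a positive integer dividing $c_K$.
\end{proposition}

\begin{proof}
Choose $t \in R$ with $tR = \mfp^{h_\mfp}$, and let $x$ run through $n(\mfp)$ representatives of $R/tR$. The range projection of $V_{(x,t)}$ is the characteristic function of $\{\omega \in \Omega : \omega \subseteq x + t\Rbar\}$. If $\omega = b + a\Rbar$ is contained in $\Rbar$ and $v_\mfp(a) = \infty$, then $a \in t\Rbar$, so $\omega$ is contained in exactly one of the cosets $x + t\Rbar$. Hence these range projections add up to $1$ modulo $I_\mfp$. This gives $n(\mfp)[1] = [1]$ in $K_0(A/I_\mfp)$, so $o(\mfp)$ divides $n(\mfp)-1$.

By exactness of $K_0(I_\mfp) \to K_0(A) \to K_0(A/I_\mfp)$, the class $o(\mfp)[1]$ lies in the image of $(i_\mfp)_*$. So Proposition~\ref{key} provides $y \in K_0(B)$ with
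\begin{equation}
\label{cobound}
  o(\mfp)[\delta] = (\theta_\mfp)_*(y) - y .
\end{equation}
Consider $\rho = \sum_{j=0}^{h_\mfp - 1} N(\mfp)^j\, \tau_{[\mfp]^{-j}}$. We have $\rho[\delta] = 1$, and by \eqref{scale} a telescoping sum gives
\[
  \rho \circ (\theta_\mfp)_* - \rho = (n(\mfp)-1)\, \tau_1 .
\]
Applying $\rho$ to \eqref{cobound}, we get $o(\mfp)/(n(\mfp)-1) = \tau_1(y)$. This rational number lies in $c_K^{-1}\Zz$ by Lemma~\ref{fg}.
\end{proof}

The next lemma shows that the undetermined factor is harmless. We use the notation $n(\cdot)$ for the primes of $L$ as well.

\begin{lemma}
\label{arith}
Let $\mfp \mapsto \mfp'$ be a bijection from the non-zero prime ideals of $R$ onto those of $S$. Suppose that $r(\mfp) = (n(\mfp')-1)/(n(\mfp)-1)$ takes only finitely many values. Then $K$ and $L$ are arithmetically equivalent.
\end{lemma}

\begin{proof}
Let $M$ be a finite Galois extension of $\Qz$ containing $K$ and $L$. For $q$ unramified in $M$, the numbers $g_K(q)$ and $g_L(q)$ depend only on the Frobenius class of $q$ in $\Gal(M/\Qz)$: they count the orbits of a Frobenius element on the embeddings of $K$, respectively $L$, into $M$. The hypothesis is symmetric in $K$ and $L$. So by Theorem~\ref{SP}, it suffices to find, for each conjugacy class $\Sigma$ of $\Gal(M/\Qz)$, one unramified prime $q$ with Frobenius class $\Sigma$ and $g_K(q) \leq g_L(q)$.

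Consider the finitely many polynomials
\[
  f(X) = 1 + r(X^k - 1),
\]
where $r \neq 1$ is a value of $r(\cdot)$ and $1 \leq k \leq [K:\Qz] \cdot \# Cl_K$. Each is non-constant with $f(0) \neq 0$. So it has a non-zero root modulo infinitely many primes, for instance modulo all large primes that split completely in its splitting field. Choose distinct primes $\ell_f$, unramified in $M$, such that $f$ is $\ell_f$-integral and has a non-zero root $x_f$ modulo $\ell_f$. Let $D$ be the product of the $\ell_f$.

The intersection of $M$ with the $D$-th cyclotomic field is unramified at every prime, so it is $\Qz$. By Chebotarev's theorem \cite[Chapter~VII, (13.4)]{Neu}, applied to the compositum of these two fields, there are infinitely many unramified $q$ with Frobenius class $\Sigma$ and
\[
  q \equiv x_f \pmod{\ell_f} \qquad \text{for all } f .
\]
Only finitely many $\mfp$ satisfy $\mfp' \mid D$, so we can choose such a $q$ lying below none of them.

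Let $\mfp$ lie above $q$. Then $n(\mfp) = q^k$ with $k$ in the above range. If $r(\mfp) \neq 1$, then $n(\mfp') = f(q)$ for one of our polynomials. But then $\ell_f$ divides $n(\mfp')$, so $\mfp' \mid D$, contrary to the choice of $q$. Hence $n(\mfp') = n(\mfp) = q^k$, and $\mfp'$ lies above $q$. As $\mfp \mapsto \mfp'$ is injective, we get $g_K(q) \leq g_L(q)$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{theorem*}[Theorem~\ref{main}]
If $C^*_r(R \rtimes R\reg) \cong C^*_r(S \rtimes S\reg)$, then $K$ and $L$ are arithmetically equivalent.
\end{theorem*}

\begin{proof}
An isomorphism matches the minimal non-zero primitive ideals of the two algebras, and induces unital isomorphisms between the corresponding quotients. By Theorem~\ref{prim}, it therefore gives a bijection $\mfp \mapsto \mfp'$ between the primes of $K$ and of $L$ with $o(\mfp) = o(\mfp')$. By Proposition~\ref{order}, the ratio $(n(\mfp')-1)/(n(\mfp)-1)$ is a divisor of $c_L$ divided by a divisor of $c_K$. So Lemma~\ref{arith} applies.
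\end{proof}

\begin{theorem*}[Theorem~\ref{mainGal}]
For $K$ and $L$ Galois over $\Qz$, the algebras $C^*_r(R \rtimes R\reg)$ and $C^*_r(S \rtimes S\reg)$ are isomorphic exactly when the fields $K$ and $L$ are.
\end{theorem*}

\begin{proof}
Isomorphic fields give isomorphic semigroups, and hence isomorphic algebras. The converse follows from Theorem~\ref{main}, because arithmetically equivalent fields have the same normal closure \cite[Theorem~1]{Per}.
\end{proof}

\end{document}
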